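# Irreducible Virasoro modules from tensor products with both a highest and a lowest weight factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tan and Zhao proved that $\Omega(\lambda,b)\otimes V$ is a simple Virasoro module when $b\neq1$ and $V$ is simple and smooth at $0$. We replace $\Omega(\lambda,b)$ by any product of simple modules supported at distinct points of $\mathbb C^*$, and we allow $V$ to contain both a highest and a lowest weight factor. If these two factors come from minimal models then, apart from eight pairs of central charges, the tensor product is simple exactly when the two central charges differ. All eight exceptions are necessary.

## 1. Introduction

Let $\mathfrak g$ be the complex Virasoro algebra,
$$[L_m,L_n]=(m-n)L_{m+n}+\delta_{m,-n}\tfrac{m^3-m}{12}C .$$
Put $\mathfrak n_\pm=\operatorname{span}\{L_{\pm n}:n>0\}$ and $\mathfrak b_\pm=\mathfrak n_\pm+\mathbb CL_0+\mathbb CC$. For $f\in\mathcal O=\mathbb C[z^{\pm1}]$, define $L(f)$ linearly by $L(z^{n+1})=L_n$. Then
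$$[L(f),L(g)]=L([f,g])+\tfrac{C}{12}\operatorname{Res}_0f'''g,\qquad [f,g]=f'g-fg'.$$
Each nonzero polynomial $P$ gives a subalgebra $\mathfrak g_P=L(P\mathcal O)\oplus\mathbb CC$ of finite codimension.

A module is *smooth at $0$* if each vector is killed by $L_n$ for $n\gg0$, and *smooth at $\infty$* if the same holds for $n\ll0$. Twisting by the automorphism $\sigma:L_n\mapsto-L_{-n}$, $C\mapsto-C$ exchanges these two classes. We write $N^\sigma$ for the twist of $N$.

A module is *local at $\lambda\in\mathbb C^*$* if each vector is killed by some $\mathfrak g_{(z-\lambda)^n}$. An example is $\Omega(\lambda,b)=\mathbb C[\partial]$, with
$$L_n\partial^j=-\lambda^n(\partial+n(b-1))(\partial-n)^j,\qquad C=0 .$$

### Previous results

Tan and Zhao [TZ1] proved that $\Omega(\lambda,b)\otimes V$ is simple if $b\ne1$, $V$ is simple, and $L_n$ is locally finite on $V$ for $n\gg0$. By [MZ], these $V$ are the simple modules smooth at $0$. The theorem was extended to several factors $\Omega(\lambda_i,b_i)$ in [TZ2], to the modules $\Omega(\lambda,\alpha,h)$ in [GLW, LGW], and to modules induced from characters of $\mathfrak g_P$ by Ondrus and Wiesner [OW]; see also [Ph]. Another family of factors is treated in [CHHS]. In a different direction, [CGZ] treats products of highest weight and intermediate series modules.

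In all these extensions of the Tan–Zhao theorem, at most one factor is smooth at $0$ and the others are local at distinct points. One can then separate the factors, because Laurent polynomials approximate arbitrary jets at these points. This fails when both $0$ and $\infty$ occur. I know of no earlier example of a simple tensor product of a nontrivial highest weight and a nontrivial lowest weight Virasoro module.

### New results

Call a module *strongly simple* if it is simple over every $\mathfrak g_P$. The first theorem is elementary. It identifies the optimal hypothesis on $V$.

**Theorem 1.** *A module $V$ is strongly simple if and only if $S_1\otimes\dots\otimes S_n\otimes V$ is simple for all $n\ge0$ and all simple modules $S_i$ local at pairwise distinct points. Every simple module smooth at $0$ or at $\infty$ is strongly simple.*

For coprime $p,q\ge2$ put $c_{p,q}=1-6(p-q)^2/pq$. The *minimal modules* are the simple highest weight modules $L(c_{p,q},h)$ with $c_{p,q}\neq0$ and
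$$h=\frac{(qr-ps)^2-(p-q)^2}{4pq},\qquad 0<r<p,\quad 0<s<q.$$
We also call their central charges minimal. Three of these are called *exceptional*:
$$c_{3,10}=c_{2,5}+c_{2,5},\qquad c_{5,12}=c_{2,5}+c_{3,4},\qquad c_{7,30}=c_{2,5}+c_{2,7}.\tag{1}$$
For exceptional $c$, let $F(c)$ consist of $c$ and its summands in (1). For other minimal $c$, let $F(c)=\{c\}$. Call $c,c'$ *linked* if $F(c)\cap F(c')\ne\emptyset$.

There are exactly eight unordered linked pairs with $c\neq c'$. They are the six pairs in $\{c_{2,5},c_{3,10},c_{5,12},c_{7,30}\}$, together with $\{c_{3,4},c_{5,12}\}$ and $\{c_{2,7},c_{7,30}\}$.

**Theorem 2 (main theorem).** *Let $M,N$ be minimal modules of central charges $c,c'$.*

* (a) *If $c,c'$ are not linked, then $M\otimes N^\sigma$ is strongly simple.*
* (b) *If $c=c'$, then $M\otimes N^\sigma$ is not simple.*
* (c) *If $c,c'$ are linked, then $L(c,0)\otimes L(c',0)^\sigma$ is not simple.*

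*Thus, outside the eight pairs and with $S_i$ as in Theorem 1, the module $S_1\otimes\dots\otimes S_n\otimes M\otimes N^\sigma$ is simple if and only if $c\ne c'$.*

For example, $\Omega(\lambda,b)\otimes L(\frac12,0)\otimes L(\frac7{10},0)^\sigma$ is simple for $b\neq1$. The next theorem treats the other smooth factors.

**Theorem 3.** *Let $M,N$ be nontrivial simple modules smooth at $0$, and let $W=M\otimes N^\sigma$.*

* (a) *If $W$ is strongly simple, then $M$ and $N$ are highest weight modules, neither is a Verma module, and at least one is minimal.*
* (b) *Let $M$ be minimal of non-exceptional central charge $c$, and let $N$ be a highest weight module. The following are equivalent:*
  * (i) *$W$ is strongly simple;*
  * (ii) *$W$ is simple;*
  * (iii) *$\operatorname{Hom}_{\mathfrak n_-}(N,M_1)=0$ for every minimal module $M_1$ of central charge $c$.*

Part (b) gives uncountably many further examples. Take $M$ unitary and minimal, and $N=L(13-6a-6/a,\,(3a-2)/4)$. The highest weight vector of $N$ is killed by $L_{-1}^2-aL_{-2}$. By unitarity, $L_{-2}$ is injective on each $M_1$. So (iii) holds for all but countably many $a$.

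The question of strong simplicity of $M\otimes N^\sigma$ is left open only in some cases where there is a minimal factor and every minimal factor has exceptional central charge.

The idea of the main proof is as follows. If $W$ is not strongly simple, we find a proper quotient on which vector fields with a pole at an extra point also act (Proposition 7). This forces the two Virasoro vertex algebras to have a common factor.

## 2. Preliminaries

Simple modules of the complex Lie algebras used here have countable dimension, so their endomorphisms are scalars. We use this and the Jacobson density theorem freely.

Let $V_c$ be the universal vacuum module of central charge $c$, generated by a vector $\mathbf 1$ with $L_n\mathbf 1=0$ for $n\ge-1$. A module $M$ smooth at $0$ of central charge $c$ carries vertex operators $Y_M(a,t)$ for $a\in V_c$. Put
$$\operatorname{ch}_M(s)=\operatorname{tr}_Me^{-sL_0},\qquad\Phi(s)=\prod_{n\ge1}(1-e^{-ns})^{-1},\qquad g(M)=\lim_{s\to0^+}\frac{\log|\operatorname{ch}_M(s)|}{\log\Phi(s)},$$
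whenever these are defined. We use the following standard facts.

**(F1)** [FF, Wa] $V_c$ is simple unless $c=c_{p,q}$. In that case it has exactly one nonzero proper submodule. This is generated by a singular vector
$$R_c=L_{-2}^k\mathbf 1+(\text{terms with fewer than $k$ factors}),\qquad 2k=(p-1)(q-1).$$

**(F2)** [Wa, DLM] Let $c$ be minimal. A module $M$ smooth at $0$ of central charge $c$ satisfies $Y_M(R_c,t)=0$ if and only if it is a direct sum of minimal modules. By the fusion rules, there is a nonzero primary field between any two minimal modules of central charge $c$.

**(F3)** [KW] We have $g(V_c)=1$. A minimal or trivial module of central charge $c_{p,q}$ has $g=1-6/pq$.

**(F4)** [MZ] A simple module $N$ smooth at $0$ is a highest weight module or is induced from $\mathfrak b_+$. In particular, $\mathfrak n_-N\ne N$.

**(F5)** [FF] The character of a simple highest weight module is a finite integer combination of Verma characters, possibly plus or minus the character of a minimal or trivial module of the same central charge.

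**Proof of Theorem 1.** Suppose $S$ is simple, and every finite subset of $S$ is killed by some $\mathfrak g_P$ over which $V$ is simple. We claim that $S\otimes V$ is simple. Let a submodule $T$ contain $\sum s_i\otimes v_i$, with the $v_i$ independent and $s_1\neq0$. Density for $U(\mathfrak g_P)$ gives $s_1\otimes V\subset T$. The space $\{s:s\otimes V\subset T\}$ is a submodule of $S$, so $T=S\otimes V$.

A simple module local at $\lambda$ is simple over $\mathfrak g_P$ when $P(\lambda)\ne0$, because $\mathfrak g=\mathfrak g_P+\mathfrak g_{(z-\lambda)^m}$ for all $m$. By the claim and induction, $\bigotimes S_i$ is simple. The claim then applies to its product with any strongly simple $V$.

Conversely, let $P=\prod(z-\lambda_i)^{n_i}$ with distinct $\lambda_i\in\mathbb C^*$. By [OW], each $\mathfrak g_{(z-\lambda_i)^{n_i}}$ has a character inducing a simple module $S_i$. This module is local at $\lambda_i$. By the Chinese remainder and PBW theorems, $\bigotimes S_i=\operatorname{Ind}_{\mathfrak g_P}^{\mathfrak g}\chi$ for a character $\chi$. Hence $\bigotimes S_i\otimes V=\operatorname{Ind}_{\mathfrak g_P}^{\mathfrak g}(\chi\otimes V)$, and its simplicity forces $V$ to be simple over $\mathfrak g_P$.

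The last assertion holds because $P\mathcal O$ is dense in $\mathbb C((z))$ and in $\mathbb C((z^{-1}))$. ∎

**Lemma 4.** *A minimal module $M$ is finitely generated over every subalgebra of finite codimension in $\mathfrak n_-$. If $N$ is a simple highest weight module, then $W=M\otimes N^\sigma$ is finitely generated over every $\mathfrak g_P$.*

*Proof.* Let $v,v'$ be highest weight vectors of $M,N$. Give $M=U(\mathfrak g)v$ the PBW filtration. Then $\operatorname{gr}M$ is a quotient ring of $\operatorname{Sym}\mathfrak n_-$. The identity $Y_M(R_c,t)v=0$ gives
$$\Big(\sum_{n\ge1}L_{-n}t^{n-2}\Big)^k=0$$
over this ring. Reducing modulo each prime ideal shows that every $L_{-n}$ is nilpotent. This proves the first assertion.

The vector $v\otimes v'$ generates $W$, and $\mathfrak n_-$ kills $v'\in N^\sigma$. So $\operatorname{gr}W$ is a quotient ring of $\operatorname{Sym}\mathfrak g$ in which every $L_{-n}$, $n>0$, is nilpotent. Finitely many of these span $\mathfrak g/\mathfrak g_P$. Hence $\operatorname{gr}W$ is finitely generated over $\operatorname{Sym}\mathfrak g_P$. ∎

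The three coincidences (1), and their detection by effective central charges, are known from conformal field theory [QRW]. We need them in the following form.

**Lemma 5.** *Let $E_1,E_2$ be nonzero quotients of universal vacuum modules. Suppose that $\mathbf 1\otimes\mathbf 1\in E_1\otimes E_2$ generates a copy of $L(c,0)$, with $c$ minimal.*

* (a) *If $\dim E_2>1$, the central charge of $E_2$ lies in $F(c)$.*
* (b) *If both $E_i$ have dimension greater than $1$, then $c$ is exceptional.*

*Conversely, for $a\in F(c)$ the vacuum of $L(c-a,0)\otimes L(a,0)$ generates $L(c,0)$.*

*Proof.* The vector $R_c$ vanishes in the vertex algebra $E_1\otimes E_2$. By (F2), this tensor product is a direct sum of minimal modules. The sum is finite, since the weight spaces are finite-dimensional. Thus $g(E_1)+g(E_2)<1$.

By (F1) and (F3), each $E_i$ is trivial or minimal. If one is trivial, the assertions are clear. Otherwise their parameters satisfy
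$$\frac1{p_1q_1}+\frac1{p_2q_2}>\frac16,\qquad p_iq_i\in\{10,12,14,15,\dots\}.$$
Up to order, the solutions are $(10,10)$, $(10,12)$ and $(10,14)$. They give (1).

Conversely, for $a\in F(c)$ the stated tensor product has $g<1$. So its vacuum generates a proper quotient of $V_c$. ∎

The lemma also holds over $\mathbb C(t)$, which embeds in $\mathbb C$ as an abstract field.

## 3. Vector fields with an extra pole

Put
$$K=\mathbb C(t),\qquad B_0=K[z^{\pm1}],\qquad B=B_0[(z-t)^{-1}],$$
and write $X_K=X\otimes_{\mathbb C}K$. For $a=0,t$, let $\omega_a(f,g)=\frac1{12}\operatorname{Res}_{z=a}f'''g$, where primes denote $\partial_z$.

Fix $\theta\in\mathbb C$ and $0\ne P\in\mathbb C[z]$. A *representation of type $\kappa\in K$* is a $K$-linear map $\rho:PB\to\operatorname{End}_KZ$ such that
$$[\rho(f),\rho(g)]=\rho([f,g])+\theta\,\omega_0(f,g)+\kappa\,\omega_t(f,g).$$
There are two basic sources of examples.

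* Let $X$ be a $\mathfrak g_P$-module with $C=\theta$. Expanding $B$ into $\mathcal O((t))$ makes $X((t))$ a representation of type $\theta$. Expanding into $\mathcal O((t^{-1}))$ makes $X((t^{-1}))$ a representation of type $0$. Indeed, the coefficient of $z^{-1}$ in these expansions is $\operatorname{Res}_0+\operatorname{Res}_t$ and $\operatorname{Res}_0$, respectively.
* Let $M,N$ be smooth at $0$ with central charges $c,c'$. Let $W=M\otimes N^\sigma$ and $\theta=c-c'$. Let $f\in B$ act on the first factor through its expansion at $z=0$, and on the second through its expansion at $z=\infty$. The cocycle is $c\,\omega_0-c'(\omega_0+\omega_t)$, so $W_K$ has type $-c'$.

The next construction is familiar from conformal blocks and from Li's Hom functor [Li]. Let $Z,Z'$ have types $\kappa,\kappa'$. Let $H(Z,Z')$ be the space of $K$-linear maps commuting with $(z-t)^nPB_0$ for some $n$. The formula
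$$f\cdot\phi=\rho'(f)\phi-\phi\rho(f)$$
defines an action of $PB$ on $H(Z,Z')$ with cocycle $(\kappa'-\kappa)\omega_t$. It extends by continuity to $K((z-t))$. So $H(Z,Z')$ is a Virasoro module over $K$ of central charge $\kappa'-\kappa$, with generators $\ell_n=(z-t)^{n+1}$. Composition of maps satisfies the Leibniz rule for these actions.

A map $\pi$ commuting with $PB_0$ is killed by all $\ell_n$ with $n\ge-1$. Thus $a\cdot\pi$ makes sense for $a\in V_{\kappa'-\kappa}$.

**Lemma 6.** *Let $W=M\otimes N^\sigma$ be as above, and let $\pi:W\to X$ be a $\mathfrak g_P$-map. In $H(W_K,X((t)))$ we have*
$$a\cdot\pi=\pi\circ(Y_M(a,t)\otimes1)\qquad(a\in V_c).\tag{2}$$
*In particular, for minimal $c$, the submodule generated by $\pi$ is zero or simple if and only if $\pi\circ(Y_M(R_c,t)\otimes1)=0$.*

*Likewise, for minimal $c'$, the submodule of $H(W_K,X((t^{-1})))$ generated by $\pi$ is zero or simple if and only if $\pi\circ(1\otimes Y_N(R_{c'},t))=0$.*

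*Proof.* By composing with $\pi$, it suffices to prove (2) for $X=W$, $P=1$ and $\pi=\mathrm{id}$. The actions on the second factors of $W_K$ and $W((t))$ agree, so they cancel in $\ell_n\cdot(Y_M(a,t)\otimes1)$. With $T(z)=\sum L_mz^{-m-2}$, what remains on the first factor is
$$\operatorname{Res}_z\Big((z-t)^{n+1}T(z)Y_M(a,t)-(-t+z)^{n+1}Y_M(a,t)T(z)\Big).$$
Here each binomial is expanded in nonnegative powers of its second summand. By the iterate formula for vertex operators, this equals $Y_M(L_na,t)$. Induction gives (2), and (F1) gives the second assertion.

The last assertion follows by symmetry. The substitution $f(z)\mapsto-z^2f(1/z)$, $t\mapsto1/t$ implements $\sigma$ and exchanges the two expansions. ∎

### Relations

Let $\mathfrak a=L(PB)\oplus KC$ be the central extension of $PB$ with cocycle $\omega_0+\omega_t$. For $n\ge0$ put
$$\mathfrak a_n=L((z-t)^nPB_0)\oplus KC,$$
so that $\mathfrak a_0=\mathfrak g_P\otimes K$. For a $\mathfrak g_P$-module $X$ with $C=\theta$, define
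$$I(X)=U(\mathfrak a)\otimes_{U(\mathfrak a_0)}X_K.$$
The inclusion $X_K\subset X((t))$ induces an $\mathfrak a$-map $I(X)\to X((t))$. An element of its kernel is called a *relation* of $X$.

The space $PB/PB_0=B/B_0$ has basis $y_m=(z-t)^{-m}$, $m\geq1$. The PBW filtration $I_d$ of $I(X)$ therefore has
$$\operatorname{gr}I(X)=K[y_1,y_2,\dots]\otimes_KX_K.$$
An element $L(f)$ maps $I_d$ into $I_{d+1}$, multiplying symbols by the class of $f$. If $f\in PB_0$, it preserves $I_d$ and acts on symbols by $\operatorname{ad}f\otimes1+1\otimes L(f)$.

Put $\xi_m=L(P(z)(z-t)^{-m})$. Its class is $P(t)y_m$ plus a combination of the $y_i$ with $i<m$. Ordered monomials give a decomposition $I(X)=\bigoplus_\alpha\xi^\alpha\otimes X_K$. Replacing $P$ by a multiple in $\mathbb C[z]$ changes neither $I(X)$, nor symbols, nor relations, because the natural map is an isomorphism on associated graded spaces.

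Order monomials first by degree, and then lexicographically starting from the variable of largest index. This is a well-order compatible with multiplication, and $y_1<y_2<\cdots$. The leading exponent of an element of $I(X)$ is the same whether it is computed with the $y_m$ or the $\xi_m$.

## 4. Extending the action on a quotient

In this section $M$ is minimal, $N$ is any simple highest weight module, $W=M\otimes N^\sigma$, and $\theta=c-c'$. Call $(P,X)$ *admissible* if $X$ is a simple $\mathfrak g_P$-module equipped with a surjective, non-injective $\mathfrak g_P$-map $\pi:W\to X$.

**Proposition 7.** *If $W$ is not strongly simple, there is an admissible pair $(P,X)$ with the following properties.*

* (a) *For every $n$, the algebra $U(\mathfrak a_n)$ acts densely on $X_K$: any finite $K$-independent family can be sent to any prescribed family.*
* (b) *The action of $PB_0$ on $X_K$ extends to a representation $\Theta$ of $PB$ of some type $\kappa\in K$.*

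*Proof.* Admissible pairs exist by Lemma 4. Each has a nonzero relation. To see this, regard $\pi$ as an element of $H(W_K,I(X))$. By (2) and (F2), $(R_c\cdot\pi)(w)$ is a relation. By (F1), its symbol in degree $k$ is $y_1^k\otimes\pi(w)$.

Let $\delta$ be the least leading exponent of a nonzero relation, taken over all admissible pairs. Its degree $j=|\delta|$ is positive.

For admissible $X$, let $\operatorname{Rel}(X)$ be the space of relations involving only exponents $\le\delta$. Let $D(X)\subset X_K$ be the space of coefficients of $y^\delta$ in their degree $j$ symbols. By minimality, taking this coefficient is an isomorphism
$$\operatorname{Rel}(X)\xrightarrow{\ \sim\ }D(X).\tag{3}$$

We shall specialize variables as follows. The polynomial $P$, the module $X$, and any given countable set of vectors in $X_K$ are defined over a countable field $k_0\subset\mathbb C$. Call complex numbers *very general* if they are algebraically independent over $k_0$. Substituting such numbers for variables is an embedding of fields. So it preserves both linear dependence and linear independence of vectors defined over these fields.

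**Step 1: we can arrange that $D(X)=X_K$.**

Start with an admissible pair for which $D=D(X)\ne0$. The derivation $\partial_t$ acts compatibly on $I(X)$ and $X((t))$, so it preserves relations. For $f\in PB_0$, put
$$\nabla_f=L(f)-f|_{z=t}\,\partial_t .$$
We have $\partial_ty_m=my_{m+1}$ and
$$[f,y_m]\equiv m\,f|_{z=t}\,y_{m+1}\quad\text{modulo }\operatorname{span}(y_1,\dots,y_m).$$
Thus $\nabla_f$ acts triangularly on monomials and preserves $\operatorname{Rel}(X)$. It changes the coefficient $x$ of $y^\delta$ into an element of $\nabla_fx+Kx$. Hence $\nabla_fD\subset D$.

Let $D_n\subset X\otimes\mathbb C(t_1,\dots,t_n)$ be the span of all $x(t_i)$ with $x\in D$ and $1\le i\le n$. Thus $D_0=0$. For $f\in P\mathcal O$, the space $D_n$ is stable under $L(f)-\sum_if(t_i)\partial_{t_i}$. Consequently $D_n\cap X$ is a $\mathfrak g_P$-submodule.

Choose $0\ne x\in D\cap X[t]$, of degree $d$. By the Vandermonde determinant, its coefficients lie in $D_{d+1}$. Since $X$ is simple, $D_{d+1}$ is the whole space. So there is $n\ge0$ such that $D_n$ is proper and $D_{n+1}$ is the whole space.

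Substitute very general $\mu_1,\dots,\mu_n$ for $t_1,\dots,t_n$. Then $D_n$ gives a proper subspace $X'\subset X$ with $X'_K+D=X_K$. Since $D$ is stable under $\mathfrak a_1$, the space $X'$ is stable under $\mathfrak g_Q$, where $Q=P\prod(z-\mu_i)$.

By Lemma 4, $X/X'$ has a simple $\mathfrak g_Q$-quotient $\bar X$. The pair $(Q,\bar X)$ is admissible. Relations map to relations, so $D(\bar X)=\bar X_K$. Rename this pair $(P,X)$.

By (3), there is now a unique $K$-linear map $r:X_K\to\operatorname{Rel}(X)$ of the form
$$r(x)=\sum_{\alpha\le\delta}\xi^\alpha\otimes\varphi_\alpha(x),\qquad\varphi_\delta=\mathrm{id}.$$
Fix $m$ with $\delta_m>0$, and put $\beta=\delta-e_m$, where the $e_i$ are the unit exponent vectors. Note that $\beta+e_i\le\delta$ exactly when $i\le m$.

**Step 2: proof of (a).**

Let $\mu\in\mathbb C^*$ lie outside the countable set of poles of the vectors $\varphi_\alpha(x)$, $x\in X$. Put $P_n=P(z)(z-\mu)^n$. We claim that $X$ is simple over every $\mathfrak g_{P_n}$.

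Otherwise take the least $n\ge1$ for which this fails. By Lemma 4, there is a nonzero maximal $\mathfrak g_{P_n}$-submodule $X'\subset X$. The pair $(P_n,X/X')$ is admissible.

Let $x\in X'$. The image of $r(x)$ in $\operatorname{Rel}(X/X')$ has zero coefficient at $\delta$, so it vanishes by (3). Thus $r(x)\in I(X')$, where $I(X')$ is formed using $P_n$. In particular, $\varphi_\alpha(x)\in X'_K$ whenever $|\alpha|=j$.

Define
$$\eta_i=\sum_{l=0}^{n-1}\binom{-i}{l}(\mu-t)^{-i-l}L(P_l)\in\mathfrak a_0 .$$
Taylor's formula at $z=\mu$ shows that $\tilde\xi_i=\xi_i-\eta_i$ lies in $L(P_nB)$. Therefore
$$r(x)-\sum_{|\alpha|=j}\tilde\xi^\alpha\otimes\varphi_\alpha(x)\in I_{j-1}\cap I(X').\tag{4}$$

We compute the degree $j-1$ symbol of (4) modulo $X'_K$, by substituting $\xi_i=\tilde\xi_i+\eta_i$ in the terms of degree $j$. Products containing at least two $\eta$'s lie in $I_{j-2}$. In a product containing one $\eta_i$, move it to the right. The resulting commutators contribute symbols in $K[y_1,y_2,\dots]\otimes\varphi_\alpha(x)$, which vanish modulo $X'_K$. Taking the coefficient of $\xi^\beta$ therefore gives
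$$\varphi_\beta(x)+\sum_{i\le m}(\beta_i+1)\,\eta_i\,\varphi_{\beta+e_i}(x)\in X'_K .$$

Multiply by $(\mu-t)^{m+n-1}$ and set $t=\mu$. All $\varphi_\alpha(x)$ are regular there, so only the term with $i=m$ and $l=n-1$ survives. Since $\varphi_{\beta+e_m}=\mathrm{id}$, we obtain $L(P_{n-1})x\in X'$.

Thus $X'$ is stable under $\mathfrak g_{P_n}+\mathbb CL(P_{n-1})=\mathfrak g_{P_{n-1}}$. This contradicts the choice of $n$ and proves the claim.

Now take $K$-independent $x_1,\dots,x_l\in X_K$ and arbitrary $x'_1,\dots,x'_l\in X_K$. Choose $\mu$ very general. By the claim and density, some $u\in U(\mathfrak g_{P_n})$ satisfies $ux_i(\mu)=x'_i(\mu)$ for all $i$. This is a linear system for the coefficients of $u$, defined over $k_0(\mu)$. So it has a solution over $k_0(\mu)\cong k_0(t)$. This proves (a).

In particular, a $K$-endomorphism of $X_K$ commuting with some $\mathfrak a_n$ is a scalar.

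**Step 3: proof of (b).**

The algebra $\mathfrak a_2$ strictly lowers pole orders in $B/B_0$. Hence, by (3), $r$ commutes with $\mathfrak a_2$.

Only finitely many $\varphi_\alpha$ are nonzero. To see this, give $L(f)$ weight $\max(0,1-\operatorname{ord}_{z=t}f)$, and give $C$ weight $0$. This defines a Lie algebra filtration of $\mathfrak a$. By PBW, for each $w$ the sum of the spaces $\xi^\alpha\otimes X_K$ with $\sum(i+1)\alpha_i\le w$ is stable under $\mathfrak a_2$. By (a), $X_K$ is cyclic over $\mathfrak a_2$. So $r(X_K)$ lies in one such sum.

Take $n$ large and $a\in\mathfrak a_n$. For the finitely many indices involved, the elements $[a,\xi_i]$ and $[[a,\xi_i],\xi_l]$ lie in $\mathfrak a_0$. Comparing terms of degree $j$ in $a\,r(x)=r(ax)$ shows that $\varphi_\alpha$ commutes with $\mathfrak a_n$ when $|\alpha|=j$. These $\varphi_\alpha$ are therefore scalars. Comparing the coefficients of $\xi^\beta$ then gives
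$$[a,-\varphi_\beta]=[a,\xi]\ \text{ on }X_K,\qquad\text{where }\ \xi=\sum_{i\le m}(\beta_i+1)\varphi_{\beta+e_i}\,\xi_i\in\mathfrak a\setminus\mathfrak a_0.\tag{5}$$

Say that $T\in\operatorname{End}_KX_K$ *represents* $b\in\mathfrak a$ if $[a,T]=[a,b]$ on $X_K$ for all $a\in\mathfrak a_n$, for some large $n$. This makes sense because $[\mathfrak a_n,b]\subset\mathfrak a_{n-e}$ for large $n$, with $e$ depending only on $b$. By (a), such a $T$ is unique up to adding a scalar.

If $T,T'$ represent $b,b'$, the Jacobi identity shows that $[T,T']$ represents $[b,b']$. So the representable elements form a subalgebra containing $\mathfrak a_0$. By (5), it is strictly larger than $\mathfrak a_0$.

The $\mathfrak a_0$-module $\mathfrak a/\mathfrak a_0=B/B_0$ is simple. Indeed, $PB_0$ is dense in $K[[z-t]]$, and
$$[1,y_i]=iy_{i+1},\qquad[(z-t)^2,y_i]=(i+2)y_{i-1},$$
with $y_0=0$. Hence every element of $\mathfrak a$ is representable.

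Choose $\Theta(f)$ representing $L(f)$, linearly in $f$ and extending the given action of $PB_0$. Then
$$[\Theta(f),\Theta(g)]=\Theta([f,g])+\theta\,\omega_0(f,g)+\gamma(f,g)$$
for a $K$-valued cocycle $\gamma$. It vanishes on $PB_0\times PB_0$. For each $g$, it also vanishes on $(z-t)^nPB_0\times\{g\}$ for large $n$. So $\gamma$ extends by continuity to $K((z-t))$.

The second cohomology of the Witt algebra is spanned by the Virasoro cocycle. Thus on $K[(z-t)^{\pm1}]$ we have
$$\gamma(f,g)=\kappa\,\omega_t(f,g)+\nu([f,g])$$
for some $\kappa\in K$ and some linear form $\nu$. The Lie algebra $K[z-t]$ is perfect, and both $\gamma$ and $\omega_t$ vanish on it. So $\nu$ depends only on polar parts, and the identity extends to $PB$ by continuity. Then $\Theta+\nu$ is a representation of type $\kappa$ extending the action of $PB_0$. ∎

For a pair as in Proposition 7, let $\iota_0:X_K\to X((t))$ and $\iota_\infty:X_K\to X((t^{-1}))$ be the inclusions. Let
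$$E\subset H(W_K,X_K),\qquad E_0\subset H(X_K,X((t))),\qquad E_\infty\subset H(X_K,X((t^{-1})))$$
be the Virasoro submodules generated by $\pi$, $\iota_0$ and $\iota_\infty$. Each is a nonzero quotient of a universal vacuum module over $K$.

**Corollary 8.** *We have $\dim_KE>1$. Composition gives injective maps of Virasoro modules*
$$E_0\otimes_KE\to H(W_K,X((t))),\qquad E_\infty\otimes_KE\to H(W_K,X((t^{-1}))),$$
*each sending the vacuum to $\pi$.*

*Proof.* Suppose $\sum a_i\circ h_i=0$, with the $a_i\in E_0$ independent and $h_i\in E$. Fix $w\in W_K$, and write
$$\sum a_i\otimes h_i(w)=\sum a'_l\otimes x_l$$
with the $x_l$ independent. Then $\sum a'_l(x_l)=0$. The $a'_l$ commute with some $\mathfrak a_n$, so Proposition 7(a) forces every $a'_l=0$. Hence $h_i(w)=0$ for all $i$. This proves injectivity for $E_0$, and the same argument applies to $E_\infty$.

Suppose $\dim E=1$. Then $\ell_{-2}\pi=0$ in $E$. By (2) and the Leibniz rule,
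$$\pi\circ\Big(\sum_n t^{-n-2}L_n\otimes1\Big)=\ell_{-2}(\iota_0\circ\pi)=(\ell_{-2}\iota_0)\circ\pi .$$
So $\ker\pi$ is stable under all $L_n\otimes1$. Since $M$ is simple, $\ker\pi=M\otimes N'$ for a subspace $N'\subset N^\sigma$. This subspace is $\mathfrak g_P$-stable. By Theorem 1, $\ker\pi$ is $0$ or $W$, contrary to admissibility. ∎

## 5. Proof of Theorem 2

**(a)** Suppose $W=M\otimes N^\sigma$ is not strongly simple. By Corollary 8, Lemma 6 and (F2), the vacuum vectors of $E_0\otimes E$ and $E_\infty\otimes E$ generate $L(c,0)_K$ and $L(c',0)_K$, respectively. Since $\dim E>1$, Lemma 5 puts the central charge of $E$ in $F(c)\cap F(c')$. So $c$ and $c'$ are linked.

**(b)** Identify $N^\sigma$ with the graded dual of $N$. By (F2), there is a nonzero primary field $\phi(t)$ from $M$ to $N$. It satisfies
$$[L_n,\phi(t)]=\big(t^{n+1}\partial_t+(n+1)\Delta t^n\big)\phi(t)$$
for some $\Delta$. Thus $v\otimes u\mapsto\langle u,\phi(t)v\rangle$ is a nonzero $\mathfrak g$-map
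$$M\otimes N^\sigma\to\mathcal F,\tag{6}$$
where $\mathcal F=t^e\mathbb C[t^{\pm1}]$, for a suitable $e$, is a tensor density module. The weight spaces of $\mathcal F$ are one-dimensional, so (6) is not injective.

**(c)** Take $a\in F(c)\cap F(c')$. The embeddings of Lemma 5 and the pairing $L(a,0)\otimes L(a,0)^\sigma\to\mathbb C$ give a $\mathfrak g$-map
$$L(c,0)\otimes L(c',0)^\sigma\to L(c-a,0)\otimes L(c'-a,0)^\sigma$$
sending $\mathbf 1\otimes\mathbf 1$ to $\mathbf 1\otimes\mathbf 1$. It maps $L(c,0)\otimes\mathbf 1=U(\mathfrak n_-)(\mathbf 1\otimes\mathbf 1)$ into $L(c-a,0)\otimes\mathbf 1$, preserving weights. Since $g(L(c-a,0))<g(L(c,0))$, it is not injective.

The final assertion of Theorem 2 now follows from Theorem 1. ∎

## 6. Proof of Theorem 3

### Part (a)

Suppose $M=\operatorname{Ind}_{\mathfrak b_+}^{\mathfrak g}M_0$. Then $W=\operatorname{Ind}_{\mathfrak b_+}^{\mathfrak g}(M_0\otimes N^\sigma)$. By (F4), $\mathfrak n_+N^\sigma$ is a nonzero proper $\mathfrak b_+$-submodule of $N^\sigma$. So $W$ is not simple. By symmetry and (F4), both factors must be highest weight modules other than Verma modules. Let $v,v'$ be their highest weight vectors.

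Suppose neither factor is minimal. Write $\mathfrak g_{\le-k}=\operatorname{span}\{L_n:n\le-k\}$. We claim that $U(\mathfrak g_{\le-k})$ acts freely on $v$ for some $k>0$.

Otherwise there are infinitely many nonzero homogeneous elements of $U(\mathfrak n_-)$ killing $v$ whose PBW symbols involve pairwise disjoint sets of variables. Let $d_1,d_2,\dots$ be their levels, and let $h$ be the weight of $v$. Passing to $\operatorname{gr}M$ gives, for every $l$,
$$0\le e^{sh}\operatorname{ch}_M(s)/\Phi(s)\le\prod_{i\le l}(1-e^{-sd_i})=O(s^l).$$
By (F5) and (F3), the middle expression is a nonzero finite sum of exponentials, plus a term that is $O(s^l)$ for all $l$. A nonzero finite sum of exponentials vanishes to finite order at $0$. This contradiction proves the claim.

Choose $k$ that works for both $M$ and $N$. Take $P$ of odd degree greater than $2k$, with $P(0)\ne0$. Among the $L_n$ occurring in $L(z^iP)$, there is a unique one with $|n|$ maximal. Call its index $n_i$. The $n_i$ are distinct, and $|n_i|\ge k$.

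Filter $W$ by the sum of the levels in its two factors. The operator $L_n$ raises this filtration by at most $|n|$. Its leading part is $L_n\otimes1$ for $n<0$ and $1\otimes L_n$ for $n>0$. By the claim, the ordered monomials in the $L(z^iP)$, applied to $v\otimes v'$, have independent leading terms.

Thus $W$ contains the $\mathfrak g_P$-module $U(\mathfrak g_P)/(C-c+c')$, which is not simple. So $W$ is not strongly simple.

### Part (b)

Clearly (i) implies (ii).

**(ii) implies (iii).** Suppose $\operatorname{Hom}_{\mathfrak n_-}(N,M_1)\ne0$. A nonzero homogeneous component of such a map is a $\mathfrak b_-$-map $N\to M_1\otimes\chi$, for a suitable character $\chi$. Frobenius reciprocity and the tensor identity give a nonzero $\mathfrak g$-map $N\to M_1\otimes Z$, where $Z$ is the dual Verma module of highest weight $\chi$.

Twist this map by $\sigma$ and compose with the map $M\otimes M_1^\sigma\to\mathcal F$ from (6). This gives a $\mathfrak g$-map $W\to\mathcal F\otimes Z^\sigma$.

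It is nonzero, because simplicity of $M_1^\sigma$ implies that (6) is nonzero on $M\otimes u$ for every $u\ne0$. It sends $M\otimes v'$ into $\mathcal F\otimes Z'$ for a finite-dimensional graded subspace $Z'\subset Z^\sigma$. The weight multiplicities of $M$ are unbounded, so the map is not injective. Hence $W$ is not simple.

**(iii) implies (i).** Suppose $W$ is not strongly simple, and take $(P,X)$ from Proposition 7. Since $c$ is not exceptional, Corollary 8 and Lemmas 5 and 6 give $\dim E_0=1$. So $\iota_0$ commutes with $PB$, and
$$\sum_{n\ge0}t^nL(Pz^{-n-1})x=\Theta\big(P/(z-t)\big)x\in X_K\qquad(x\in X).$$

Fix $x\ne0$ and clear denominators. This gives a nonzero multiple $Q$ of $P$ such that $L(Qz^{-n})x=0$ for $n\gg0$. Put $\mathfrak n_{l,n}=L(Q^lz^{-n}\mathbb C[z^{-1}])$. For $n\ge l\deg Q$, this is a subalgebra of finite codimension in $\mathfrak n_-$. The vectors killed by some $\mathfrak n_{l,n}$ with $l\geq1$ form a nonzero $\mathfrak g_P$-submodule, hence all of $X$.

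*Reduction to a quotient smooth at $\infty$.* Let $X_0=\pi(M\otimes v')$. By Lemma 4, $X_0$ is finitely generated over each of these subalgebras. Fix $n_0\ge\deg Q$. For suitable large $l$ and $n$, the algebra $\mathfrak n_{l,n}$ is an ideal of $\mathfrak n_{1,n_0}$ and kills a finite set of $\mathfrak n_{1,n_0}$-generators of $X_0$. So it kills $X_0$. Since $X_0$ is also finitely generated over $\mathfrak n_{l,n}$, it is finite-dimensional.

Replace $P$ by $Q^l$. As $N^\sigma$ is simple over $\mathfrak g_P$, the space $M\otimes v'$ generates $W$ over $\mathfrak g_P$. Thus $X_0$ generates $X$, and every vector of $X$ is killed by $L(Pz^{-n})$ for $n\gg0$. By continuity, $X$ extends to a $\mathfrak g$-module smooth at $\infty$. Pass to a simple quotient, keeping the notation $X,X_0,\pi$. By (F4), there is a nonzero linear form $\varepsilon$ on $X$ vanishing on $\mathfrak n_+X$.

*Construction of an $\mathfrak n_-$-map.* Let $S=\operatorname{Ind}_{\mathfrak g_P}^{\mathfrak g}\mathbb C$ be induced from the trivial character. The map $\pi$ extends to a surjective $\mathfrak g$-map $\tilde\pi:S\otimes M\otimes N^\sigma\to X$. Define a nonzero $\mathfrak n_+$-map
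$$\psi:N^\sigma\to(S\otimes M)^*,\qquad\psi(u)(y)=\varepsilon\tilde\pi(y\otimes u).$$

For large $n$, the algebra $\mathfrak g_{\le-n}$ kills $X_0$. Also $\mathfrak g=\mathfrak g_{\le-n}+\mathfrak g_P$, so $1\otimes M$ generates $S\otimes M$ over $\mathfrak g_{\le-n}$. It follows that $\mathfrak g_{\le-n}$ kills $\psi(v')$.

Hence $\psi$ takes values in the largest submodule of $(S\otimes M)^*$ that is smooth at $\infty$. Write this submodule as $G^\sigma$. Then $G$ is smooth at $0$ of central charge $c$, and $\operatorname{Hom}_{\mathfrak n_-}(N,G)\ne0$.

*The module $G$ is a sum of minimal modules.* Each $s\in S$ is killed by some $\mathfrak g_{P^l}$. So
$$\pi_s:M\otimes G^\sigma\to\mathbb C,\qquad w\otimes u\mapsto u(s\otimes w)$$
is a $\mathfrak g_{P^l}$-map to the trivial module. It generates the same Virasoro module whether its target is taken to be $K$, $\mathbb C((t))$ or $\mathbb C((t^{-1}))$, since vector fields act by zero on all three.

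By Lemma 6 applied to $M$, this module is zero or simple. By the last part of Lemma 6, $\pi_s\circ(1\otimes Y_G(R_c,t))=0$. This holds for all $s$, so $Y_G(R_c,t)=0$. By (F2), $G$ is a direct sum of minimal modules of central charge $c$. Projecting to a suitable summand contradicts (iii). ∎
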